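\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\te}{\mathfrak t}
\newcommand{\be}{\mathfrak b}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\ma}{\mathfrak m}
\newcommand{\wF}{\widehat F}
\newcommand{\md}{/\!\!/}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\spe}{Spec}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Adjoint invariants of semi-direct products]
{Adjoint invariants of semi-direct products:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30, 17B20, 13A50}
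\maketitle

\tableofcontents

\section*{Introduction}

\noindent
We work over an algebraically closed field $\bbk$ with $\operatorname{char}\bbk=0$.
An open subset of an irreducible variety is called {\it big\/} if its complement has
codimension at least two.

Let $G$ be a connected reductive group, $\g$ its Lie algebra, $\te\subset\g$ a Cartan
subalgebra, and $V$ a finite-dimensional rational $G$-module. Consider the adjoint
representation of $Q=G\ltimes V$ on $\q=\g\ltimes V$. The subgroup $G$ acts diagonally,
and an element $w$ of the unipotent radical $Q^u=1\ltimes V$ acts by
\begin{equation}\label{action}\tag{$\ast$}
   (x,v)\mapsto (x,\,v-x{\cdot}w).
\end{equation}
Put $l=\dim\te$ and $m=\dim V^\te$. Let $f_1,\dots,f_l$ be basic invariants (free
homogeneous generators) of $\bbk[\g]^G$. The equivariant morphisms $\g\to V^*$, or
{\it covariants}, form a $\bbk[\g]^G$-module $\Mor_G(\g,V^*)$. Each covariant $F$
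defines a function $\wF(x,v)=\langle F(x),v\rangle$ on $\q$.

Our purpose is to give a simple proof of Panyushev's main theorem on these
representations \cite[Theorems 0.1 and 6.2]{p07}. Its formulation presupposes
Kostant's theorem that the covariants form a free module of rank $m$, and we prove
this as well.

\begin{thm}\label{main}
For every $G$-module $V$, the $\bbk[\g]^G$-module $\Mor_G(\g,V^*)$ is free of rank $m$.
If $F_1,\dots,F_m$ is a basis of it, then
\begin{itemize}
\item[\sf (i)] the coordinates on $\g$ and $\wF_1,\dots,\wF_m$ freely generate
$\bbk[\q]^{Q^u}$, which is thus a polynomial algebra in $\dim\g+m$ variables;
\item[\sf (ii)] $f_1,\dots,f_l,\wF_1,\dots,\wF_m$ freely generate $\bbk[\q]^Q$, which is
thus a polynomial algebra in $l+m$ variables;
\item[\sf (iii)] the largest dimension of a $Q$-orbit in $\q$ is $\dim\q-\dim\q\md Q$;
\item[\sf (iv)] the quotient morphism $\pi:\q\to\q\md Q=\spe\bbk[\q]^Q$ has surjective
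differential on a big open subset of $\q$.
\end{itemize}
\end{thm}

The proof in \cite{p07} has two substantial steps.

$\bullet$ \ The vectors $F_i(x)$, and for (iv) also the $(\dd f_j)_x$, must be linearly
independent on a big open set. This is derived from Kostant's theory of regular elements
\cite{ko63}: the codimension of the singular set, the differential criterion for
regularity, the equality $\dim V^{G_x}=m$, and the normality of regular orbit closures.
The last of these is combined with the theorem of \cite{cov} on the values of covariants.

$\bullet$ \ The listed invariants must generate. This is derived from Igusa's lemma,
which in turn rests on Rosenlicht's theorem and on Richardson's lemma about birational
morphisms.

\noindent
Later work on related algebras either keeps Igusa's lemma \cite{py-cov} or replaces it,
as in \cite{py-tak}, with the criterion for algebraic closedness from
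\cite[Theorem 1.1]{ppy}. In either case, independence on a big open set has to be
supplied separately.

The proof below uses none of these results. Kostant's theorems describe {\sl every\/}
fibre of $\pi_G:\g\to\g\md G$, whereas it is enough to find {\sl one\/} reduced fibre in
each $G$-stable prime divisor. Such a fibre exists for a general reason. The ideal of
the divisor is generated by an invariant, so the fibres of $\pi_G$ restricted to the
divisor are scheme-theoretic fibres of $\pi_G$ itself; and in characteristic zero a
general fibre of any morphism of varieties is reduced. Independence of both the
covariants and the differentials is then read off at a point of the dense orbit in that
fibre (Proposition~\ref{key}). The second step reduces to cancelling a denominator,
because $Q^u$ acts by translations (Lemma~\ref{denom}). The same cancellation also
proves the theorem on Takiffisation \cite[Theorems 0.2 and 7.1]{p07}, see
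Section~\ref{sect:takiff}. The results of \cite{p07} on generic stabilisers and
null-cones are not considered here.

Several ingredients are borrowed. Lemmas~\ref{free} and \ref{dense} are due to Kostant.
Their short proofs are included, the first being a form of the filtration argument of
Bernstein and Lunts \cite{bl}. Evaluating covariants on a dense orbit of a reduced fibre
is also Kostant's idea. For the differentials of invariants of a semisimple group,
independence in codimension one is a general theorem of Knop \cite[Satz 2]{knop}.
Divisibility by an invariant is used for a single covariant in \cite[\S\,2]{py-cov}, and
for the covariants of one particular representation in \cite{fisher}.
Lemma~\ref{denom} extends to all degrees in $v$ the argument used for degree one in
\cite[Theorem 1.9]{jac} and \cite[Theorem 8.6]{p07}. The short passage from (i) to
(ii)--(iv) is the same as in \cite{p07}.

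\section{Preliminaries}\label{sect:prelim}

\noindent
Set $A=\bbk[\g]$, $J=A^G$, and $M=\Mor_G(\g,V^*)=(A\otimes V^*)^G$. Let $T$ be the
maximal torus with Lie algebra $\te$, and $\mathsf W$ the Weyl group. Besides the basic
structure theory of $\g$ (Jordan decomposition, semisimple orbits,
$\mathfrak{sl}_2$-modules), we use three standard facts.

{\bf (I)} \ {\it Chevalley's theorems\/} \cite[Ch.\,V, \S\,5; Ch.\,VIII, \S\,8]{bour}.
Restriction to $\te$ is an isomorphism $J\simeq\bbk[\te]^{\mathsf W}$. This algebra is
polynomial in $l$ homogeneous generators, and $\bbk[\te]$ is a free graded module over it.

{\bf (II)} \ {\it Complete reducibility}. The Reynolds projection $A\otimes V^*\to M$ is
$J$-linear and preserves degrees. In particular, $M\cap\ma(A\otimes V^*)=\ma M$ for any
ideal $\ma\subset J$. An equivariant morphism from a closed $G$-stable subvariety of
$\g$ to $V^*$ extends to an element of $M$.

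{\bf (III)} \ {\it General fibres are reduced}. If $D\to Y$ is a dominant morphism of
irreducible varieties, then its scheme-theoretic fibres over some dense open subset of
$Y$ are non-empty, reduced, and of dimension $\dim D-\dim Y$. (In characteristic zero
the generic fibre is geometrically reduced, and this property is constructible
\cite[9.7.7]{ega}.)

\begin{lm}\label{free}
$M$ is a free graded $J$-module.
\end{lm}
\begin{proof}
Let $I\subset A$ be the ideal of $\te$. Each $I^r/I^{r+1}$ is a free graded module over
$\bbk[\te]$, hence over $J$ by (I). Therefore the maps $I^r\to I^r/I^{r+1}$ split as maps
of graded $J$-modules. As $I^r$ vanishes in degrees less than $r$, the $J$-module
$A\simeq\bigoplus_r I^r/I^{r+1}$ is free. By (II), $M$ is a graded direct summand of
$A\otimes V^*$, so it is free by the graded Nakayama lemma.
\end{proof}

\begin{lm}\label{dense}
Every fibre of $\pi_G=(f_1,\dots,f_l):\g\to\bbk^l$ contains a dense $G$-orbit.
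\end{lm}
\begin{proof}
Let $B\supset T$ be a Borel subgroup, with Lie algebra $\be=\te\oplus\n$, and let
$s\in\te$. A one-parameter subgroup of $T$ contracts $s+\n$ to $s$, so $\pi_G$ is
constant on $s+\n$. An element whose semisimple part is conjugate to $s$ lies in
$G{\cdot}(s+\n)$, because any nilpotent element of the reductive algebra $\z_\g(s)$ is
$Z_G(s)$-conjugate to an element of $\n$. Since $\pi_G$ separates the
$\mathsf W$-orbits in $\te$ by (I), its fibres are exactly the sets $G{\cdot}(s+\n)$.

It remains to find a dense $B$-orbit in $s+\n$. Let $\g=\bigoplus_j\g(j)$ be the grading
by the height of roots, and $e\in\g(1)$ the sum of the simple root vectors. The sum of
the positive coroots acts on $\g(j)$ as $2j$ and forms an $\mathfrak{sl}_2$-triple with
$e$ and an element of $\g(-1)$. Hence $[e,\g(j-1)]=\g(j)$ for $j\ge1$. Now
$\operatorname{ad}s$ kills $\g(0)$ and preserves each $\g(j)$, so induction gives
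$\g(j)\subset[s+e,\be]$ for all $j\ge 1$. Thus the tangent space to $B{\cdot}(s+e)$ is
the whole of $\n$.
\end{proof}

\section{Modules of covariants in codimension one}\label{sect:cov}

\noindent
Fix a basis $(F_i)$ of the $J$-module $M$. Let $\Omega_0$ be the set of $x\in\g$ at
which each of the two families $(F_i(x))$ and $((\dd f_j)_x)$ is linearly independent.
This set is $G$-stable.

\begin{prop}\label{key}\leavevmode
\begin{itemize}
\item[\sf (i)] The basis $(F_i)$ is finite, and $\Omega_0$ is a big open subset of $\g$.
\item[\sf (ii)] The basis has $m$ elements, and $\bigcap_i\ker F_i(x)=x{\cdot}V$ for all
$x$ in a dense subset of $\g$.
\end{itemize}
\end{prop}
\begin{proof}
(i) \ Let $D$ be either $\g$ or a $G$-stable prime divisor in $\g$. We show that $D$
meets $\Omega_0$.

Write the ideal of $D$ as $pA$, where $p=0$ if $D=\g$. The polynomial $p$ is
semi-invariant, hence invariant, as the adjoint group has no non-trivial characters.
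Then $pA\cap J=pJ$, so $D\to\spe(J/pJ)$ is a dominant morphism of irreducible varieties
whose dimensions differ by $\dim\g-l$. Its fibre over a maximal ideal $\ma\ni p$ of $J$
is $Z=\spe(A/\ma A)$, which is also a fibre of $\pi_G$. By (III), we can choose $\ma$ so
that $Z$ is reduced and of dimension $\dim\g-l$. By Lemma~\ref{dense}, some point
$x\in Z$ has a dense orbit in $Z$.

This point is smooth on $Z$, and $T_xZ=\bigcap_j\ker(\dd f_j)_x$. Hence the $l$
differentials $(\dd f_j)_x$ are independent. Next, suppose that $\sum c_iF_i(x)=0$ with
$c_i\in\bbk$. The covariant $\sum c_iF_i$ vanishes on $G{\cdot}x$, and therefore on $Z$.
Since $Z$ is reduced, (II) gives
\[
   \textstyle\sum c_iF_i\in M\cap\ma(A\otimes V^*)=\ma M .
\]
As $(F_i)$ is a basis, all $c_i$ lie in $\ma\cap\bbk=0$. Thus $x\in\Omega_0$.

The case $D=\g$ shows that the basis is finite and that $\Omega_0$ is open and
non-empty. The irreducible components of $\g\setminus\Omega_0$ are $G$-stable, because
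$G$ is connected. So none of them is a divisor.

(ii) \ Let $\te^\circ$ consist of the $s\in\te$ at which no root and no nonzero weight
of $V$ vanishes. For such $s$, the orbit $G{\cdot}s\simeq G/T$ is closed, and the
annihilator of $s{\cdot}V$ is the $m$-dimensional space $(V^*)^T$. The value of any
covariant at $s$ lies in this space. Conversely, each $\xi\in(V^*)^T$ is such a value,
since the map $g{\cdot}s\mapsto g{\cdot}\xi$ extends to $\g$ by (II). Hence the $F_i(x)$
span the annihilator of $x{\cdot}V$ for all $x\in G{\cdot}\te^\circ$. On the dense set
$\Omega_0\cap G{\cdot}\te^\circ$ they form a basis of it.
\end{proof}

\begin{rmk}
Independence at all regular points, which is an input in \cite{p07} and is not needed
here, can be recovered as a consequence. Over the set $\g^{reg}$ of regular elements,
the $\dd f_j$ are $l$ sections of the rank $l$ vector bundle with fibres
$[\g,x]^\perp$. Their degeneracy locus is empty or contains a divisor, so it is empty by
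(i). For $x\in\g^{reg}$, the fibre of $\pi_G$ through $x$ is therefore an irreducible
complete intersection with a smooth point, and so it is reduced. The orbit $G{\cdot}x$
is dense in it, and the above proof gives $x\in\Omega_0$.
\end{rmk}

\section{Polynomial invariants of reductive semi-direct products}\label{sect:red}

\noindent
The following lemma involves no group. Let $X$ and $E$ be finite-dimensional vector
spaces. For a polynomial map $F:X\to E^*$, we again write
$\wF(x,v)=\langle F(x),v\rangle$.

\begin{lm}\label{denom}
Let $F_1,\dots,F_m:X\to E^*$ be polynomial maps whose values are linearly independent on
a big open subset $U\subset X$. Then $\wF_1,\dots,\wF_m$ are algebraically independent
over $\bbk(X)$. If $h\in\bbk[X\times E]$ and, for all $x$ in a dense subset of $X$, the
function $h(x,\cdot)$ is invariant under translations by $\bigcap_i\ker F_i(x)$, then
$h\in\bbk[X][\wF_1,\dots,\wF_m]$.
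\end{lm}
\begin{proof}
Over the field $\bbk(X)$, the $\wF_i$ are independent linear forms in $v$. This gives
the first assertion. Complete them to a coordinate system by $y_1,\dots,y_r\in E^*$, and
expand $h$ in these coordinates, with coefficients in $\bbk(X)$. For a dense set of $x$,
the coordinate system and the expansion can be specialised at $x$, and the result is
invariant under all translations of the $y_j$. Hence the $y_j$ do not occur. We can thus
write, with multi-indices $\mu$,
\[
   a\,h=\textstyle\sum_\mu a_\mu\wF^\mu ,
\]
where $a\ne0$ and the $a_\mu$ are elements of $\bbk[X]$ with no factor common to all of
them. Suppose that $a$ has a prime factor $p$. Then the irreducible hypersurface
$\{p=0\}$ contains a point $x\in U$ at which some $a_\mu$ is nonzero. At this point, the
displayed equality is a non-trivial polynomial relation between the independent linear
forms $F_i(x)$, which is impossible. So $a$ is a constant.
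\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The assertion on $\Mor_G(\g,V^*)$ is contained in Lemma~\ref{free} and
Proposition~\ref{key}(ii).

(i) \ By Proposition~\ref{key}(ii), $F_i(x)$ annihilates $x{\cdot}V$ for a dense set of
$x$, and hence for all $x$. In view of \eqref{action}, this gives
$A[\wF_1,\dots,\wF_m]\subset\bbk[\q]^{Q^u}$. Conversely, if $h$ is $Q^u$-invariant, then
$h(x,\cdot)$ is invariant under translations by $x{\cdot}V$. By Proposition~\ref{key},
Lemma~\ref{denom} applies with $X=\g$, $E=V$ and $U=\Omega_0$. It yields the opposite
inclusion and the algebraic independence of the generators.

(ii) \ The group $G$ fixes each $\wF_i$, so it acts on the polynomial ring
$A[\wF_1,\dots,\wF_m]$ through the coefficients. Hence $\bbk[\q]^Q=J[\wF_1,\dots,\wF_m]$.

(iv) \ The Jacobian matrix of $\pi=(f_1,\dots,f_l,\wF_1,\dots,\wF_m)$ at $(x,v)$ is
block triangular. The rows of its two diagonal blocks are the $(\dd f_j)_x$ and the
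$F_i(x)$. So it has rank $l+m$ on the big open set $\Omega_0\times V$.

(iii) \ Tangent spaces to orbits lie in $\ker\dd\pi$, so the orbits in
$\Omega_0\times V$ have codimension at least $l+m$. The same bound holds for all orbits,
since those of maximal dimension fill an open set. It is attained at $(s,0)$ for
$s\in\te^\circ$, where the tangent space to the orbit is $[\g,s]\oplus s{\cdot}V$.
\end{proof}

\section{Takiff algebras and their modules}\label{sect:takiff}

\noindent
Now let $Q$ be any connected linear algebraic group, $\q$ its Lie algebra, and $V$ a
$Q$-module. The group $\hat Q=Q\ltimes\q$ acts on $\hat V=V\times V$. Here $Q$ acts
diagonally, and the orbit of $(x,v)$ under $1\ltimes\q$ is $\{x\}\times(v+\q{\cdot}x)$.
The next result is \cite[Theorem 7.1]{p07}. For the adjoint representation of a
semisimple group, part (ii) goes back to Takiff \cite{takiff}.

\begin{thm}\label{twice}
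Assume that
\begin{itemize}
\item[(1)] $\bbk[V]^Q$ is freely generated by some $f_1,\dots,f_m$;
\item[(2)] the least codimension of a $Q$-orbit in $V$ is $m$;
\item[(3)] the $\dd f_i$ are linearly independent on a big open subset $U\subset V$.
\end{itemize}
Put $F_i=\dd f_i:V\to V^*$. Then
\begin{itemize}
\item[\sf (i)] $\bbk[\hat V]^{1\ltimes\q}$ is freely generated by the coordinates of $x$
and $\wF_1,\dots,\wF_m$;
\item[\sf (ii)] $\bbk[\hat V]^{\hat Q}$ is freely generated by
$f_1,\dots,f_m,\wF_1,\dots,\wF_m$;
\item[\sf (iii)] conditions {\rm (1)--(3)} hold for $(\hat Q:\hat V)$, with $2m$ in
place of $m$.
\end{itemize}
\end{thm}
\begin{proof}
We have $\q{\cdot}x\subset\bigcap_i\ker F_i(x)$ for all $x$. By (2) and (3), equality
holds on a dense open set. So Lemma~\ref{denom}, with $X=E=V$, gives (i). Since the
$\wF_i$ are $Q$-invariant, (ii) follows. The Jacobian matrix of the $2m$ generators is
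block triangular and has rank $2m$ on the big open set $U\times V$. As before, this
implies that all $\hat Q$-orbits have codimension at least $2m$. For a general $x\in V$,
the orbit of $(x,0)$ has tangent space $\q{\cdot}x\times\q{\cdot}x$, which has
codimension exactly $2m$. This proves (iii).
\end{proof}

\end{document}
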